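# Yamaguchi's prolongation theorem for basic classical Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Llabrés computed, by machine, the Tanaka–Weisfeiler prolongations of all parabolic gradings of $G(3)$ and $F(4)$. We compute them for every parabolic grading of every basic classical Lie superalgebra, including the linear and orthosymplectic series with arbitrary Dynkin diagrams. We list all cases in which the prolongation is larger than the given algebra, and we identify it in each case. The proof uses no computer.

## 1. Introduction

### 1.1. The problem

We work over $\mathbb C$. Throughout, $\mathfrak g$ is one of
$$\mathfrak{pgl}(m|n)\ (m+n\ge3),\qquad \mathfrak{osp}(m|2n),\qquad D(2,1;a),\qquad G(3),\qquad F(4),$$
with $m,n\ge1$. For $m\ne n$ we have $\mathfrak{pgl}(m|n)\cong\mathfrak{sl}(m|n)$. For $m=n$ we use $\mathfrak{pgl}(n|n)$ rather than its simple ideal $\mathfrak{psl}(n|n)$, which has the same negative parts. We always regard $\mathfrak{osp}(2|2)$ as $\mathfrak{pgl}(2|1)$, and $\mathfrak{osp}(4|2)$ as $D(2,1;1)$.

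Fix a Cartan subalgebra $\mathfrak h$. Let $\Pi$ be any base (system of simple roots) and let $\emptyset\ne\Sigma\subset\Pi$. Define $Z\in\mathfrak h$ by $\alpha(Z)=1$ on $\Sigma$ and $\alpha(Z)=0$ on $\Pi\setminus\Sigma$. The *degree* of a weight $\lambda$ is $\deg\lambda=\lambda(Z)$. This gives the *parabolic grading*
$$\mathfrak g=\mathfrak g_{-\mu}\oplus\dots\oplus\mathfrak g_\mu,\qquad \mathfrak m=\mathfrak g_{<0},$$
in which $\mathfrak g_{-1}$ generates $\mathfrak m$. The grading is *contact* if $\mu=2$ and $\mathfrak g_{-2}$ is an even or odd line.

Let $\operatorname{pr}(\mathfrak m)$ be the Tanaka–Weisfeiler prolongation [T, KST2]. For $k\ge-1$, let $P_k$ be its largest graded subalgebra that agrees with $\mathfrak g$ in degrees $\le k$. Thus
$$P_{-1}=\operatorname{pr}(\mathfrak m),\qquad P_0=\operatorname{pr}(\mathfrak m,\mathfrak g_0).$$
One has $P_k=\mathfrak g$ if and only if $H^1(\mathfrak m,\mathfrak g)$ vanishes in degrees $>k$. The problem is to determine $P_k$.

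In depth one, $P_{-1}$ is the algebra $\mathfrak{vect}(\dim\mathfrak m)$ of polynomial vector fields. For a contact grading it is the contact algebra $\mathfrak k(\dim\mathfrak m)$, or the odd contact algebra $\mathfrak{ko}(\dim\mathfrak m)$ if $\mathfrak g_{-2}$ is odd.

### 1.2. Previous results

For simple Lie algebras, Yamaguchi [Y] solved the problem using Kostant's theorem. There $P_{-1}=\mathfrak g$ except in depth one, for contact gradings, and for $(A_l,\{1,i\})$ and $(C_l,\{1,l\})$. Moreover $P_0=\mathfrak g$ except for $(A_l,\{1\})$ and $(C_l,\{1\})$.

Kostant's theorem fails for superalgebras. The results I know of are the following.

- Kruglikov and Llabrés [KL] treated all 19 gradings of $G(3)$ and all 55 gradings of $F(4)$ by computer. They found that $P_0=\mathfrak g$ always, and that $P_{-1}=\mathfrak g$ outside depth one and the contact gradings. Two gradings of each algebra had been treated in [KST1] and [ST].
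- Escofet, Kruglikov and The [EKT] treated the six gradings of $D(2,1;a)$.
- For the infinite series, special families of gradings have been treated. Poletaeva [P] studied gradings of depth one, and Altomani and Santi [AS] those for which $\mathfrak m$ is a supertranslation algebra. Leites and Shchepochkina give a superization of Yamaguchi's theorem in their section on contact gradings [LS, §6.1], of which I have seen only an excerpt.
- Distributions with simple infinite-dimensional symmetry superalgebra are classified in [KLS], assuming an irreducible action in degree $-1$.

### 1.3. Notation for gradings

For $\mathfrak{pgl}(m|n)$, a base is given by an ordering $e_1,\dots,e_N$ of the weights $\varepsilon_i,\delta_j$, where $N=m+n$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for $1\le i\le r=N-1$. We view $\Sigma$ as a set of indices.

For $\mathfrak{osp}(m|2n)$, let $\varepsilon_i$ be the orthogonal weights and $\delta_j$ the symplectic weights. After an automorphism, all have degree $\ge0$. List them as $e_1,\dots,e_r$ so that the degrees $x_i=\deg e_i$ are non-increasing, **putting the $\delta$'s first in case of ties**. Number the $\varepsilon$'s and the $\delta$'s in order of appearance. The grading is determined by $x=(x_1,\dots,x_r)$ and by the *word* in the letters $\varepsilon,\delta$ that records the types of the $e_i$.

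For $D(2,1;a)$, the roots are $\pm2\delta_i$ and $\pm\delta_1\pm\delta_2\pm\delta_3$. Put $y_i=\deg\delta_i$. After sign changes and relabelling, $y_1\ge y_2\ge y_3\ge0$.

### 1.4. Results

**Theorem 1.** *Suppose $\mathfrak g$ is none of $\mathfrak{osp}(1|2)$, $\mathfrak{osp}(3|2)$, $\mathfrak{pgl}(2|1)$, $\mathfrak{pgl}(2|2)$. Then $P_k=\mathfrak g$ for every parabolic grading and every $k\ge-1$, with exactly the following exceptions. Case (0) takes precedence over the others.*

**(0)** *$k=-1$, and the grading has depth one or is contact.*

**(A)** *$\mathfrak g=\mathfrak{pgl}(m|n)$ and, up to reversing the diagram, one of the following holds:*

- *$k\le0$, and $\Sigma=\{1\}$;*
- *$k\le0$, $\alpha_1$ is odd, and $\Sigma=\{1,2\}$;*
- *$k=-1$, and $\Sigma=\{1,i\}$ with $1<i<r$;*
- *$k=-1$, $\alpha_1$ is odd, and $\Sigma=\{1,2,i\}$ with $2<i\le r$.*

*Then $P_k\cong\mathfrak{vect}(p|q)$, where $(p|q)$ is the dimension of $\mathfrak m$ for $\Sigma=\{1\}$.*

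**(B)** *$\mathfrak g=\mathfrak{osp}(m|2n)\ne\mathfrak{osp}(6|2)$, and the grading and $k$ appear in the following table.*
$$\begin{array}{l|l|l}
\text{word begins with}&x&k\\ \hline
\delta&(1,0,\dots,0)&k\le0\\
\delta\varepsilon&(2,1,0,\dots,0)&k\le0\\
\delta&(\tfrac32,\tfrac12,\dots,\tfrac12)&k=-1\\
\delta\varepsilon&(1,1,0,\dots,0),\quad(\tfrac52,\tfrac32,\tfrac12,\dots,\tfrac12)&k=-1\\
\delta\varepsilon\varepsilon&(2,1,1,0,\dots,0),\quad(3,2,1,0,\dots,0)&k=-1
\end{array}$$
*Then $P_k\cong\mathfrak k(2n-1|m)$. For $\mathfrak{osp}(5|2)$ the last row is read without zeros.*

**(C)** *$\mathfrak g=\mathfrak{osp}(6|2)$. Put $y=\deg\delta_1$, $z_i=\deg\varepsilon_i$, and*
$$d_1=y-z_1-z_2-z_3,\qquad d_2=y-z_1-z_2+z_3,\qquad d_3=-y-z_1+z_2+z_3.$$
*Then $P_k\cong\mathfrak k(1|6)$ if $k<d_1$; $P_k\cong E(1|6)$ if $d_1\le k<d_2$; and $P_k\cong E(3|6)$ if $k<d_3$.*

**(D)** *$\mathfrak g=D(2,1;a)$ and $k<y_1-y_2-y_3$. Then $P_k\cong\mathfrak k(1|4)$.*

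Here $E(1|6)$ and $E(3|6)$ are the exceptional simple superalgebras of polynomial vector fields [Sh, CK]. In each isomorphism, the right side is graded by $\operatorname{ad}Z$.

**Theorem 2.** *For the four remaining algebras, $P_{-1}$ and $P_0$ are as follows.*

1. *For $\mathfrak{osp}(1|2)$, $P_{-1}=P_0=\mathfrak k(1|1)$.*
2. *For $\mathfrak{osp}(3|2)$ with word $\delta\varepsilon$, $P_{-1}=P_0\cong\mathfrak k(1|3)$. With word $\varepsilon\delta$, $P_0=\mathfrak g$, while $P_{-1}\cong\mathfrak{vect}(1|2)$ for $x=(1,0)$ and $P_{-1}\cong\mathfrak k(1|3)$ for $x=(2,1)$.*
3. *For $\mathfrak{pgl}(2|1)$, every grading has depth one or is contact. We have $P_0=\mathfrak g$ for the contact grading with odd $\mathfrak g_{-2}$, and $P_0=P_{-1}$ otherwise.*
4. *For $\mathfrak{pgl}(2|2)$, let $\hat{\mathfrak g}$ be the 16-dimensional algebra spanned by the Hamiltonian vector fields on $\mathbb C^{0|4}$ and the Euler field. Write a grading as the word of $e_1,\dots,e_4$, with a slash at each element of $\Sigma$. Up to reversal and exchange of $\varepsilon$ with $\delta$, the answer is:*

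$$\begin{array}{l|l|l}
\text{grading}&P_{-1}&P_0\\ \hline
\varepsilon/\varepsilon\delta\delta,\quad \varepsilon/\delta/\varepsilon\delta&\mathfrak{vect}(1|2)&\mathfrak{vect}(1|2)\\
\varepsilon\varepsilon/\delta\delta&\mathfrak{vect}(0|4)&\hat{\mathfrak g}\\
\varepsilon/\varepsilon/\delta\delta&\mathfrak{vect}(1|2)&\hat{\mathfrak g}\\
\varepsilon/\varepsilon\delta/\delta,\quad\varepsilon/\delta/\varepsilon/\delta&\mathfrak{ko}(2|3)&\hat{\mathfrak g}\\
\varepsilon/\varepsilon/\delta/\delta&\hat{\mathfrak g}&\hat{\mathfrak g}\\
\varepsilon\delta/\delta\varepsilon&\mathfrak{vect}(2|2)&\mathfrak g\\
\varepsilon/\delta\delta/\varepsilon,\quad\varepsilon/\delta/\delta/\varepsilon&\mathfrak k(1|4)&\mathfrak{svect}'(1|2)\rtimes\mathbb C
\end{array}$$

*Here $\mathfrak{svect}'(1|2)$ is the derived algebra of the divergence-free vector fields.*

**Corollary.** *Whenever these theorems give $P_{-1}=\mathfrak g$, the symmetry superalgebra of the canonical distribution on the flag supermanifold $G/P$ is exactly $\mathfrak g$. Every strongly regular distribution with symbol $\mathfrak m$ on a connected supermanifold then has symmetry superalgebra of dimension at most $\dim\mathfrak g$.*

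Indeed, [KST2, Theorem 1.1] bounds the even and odd symmetry dimensions by those of $\operatorname{pr}(\mathfrak m)$, and $\mathfrak g$ acts faithfully on $G/P$.

**What is new.** The new result is the complete classification for the two infinite series, for all Dynkin diagrams and all parabolics, together with the identification of every prolongation. I claim no novelty for depth one, for contact gradings, or for individual entries that are known Weisfeiler gradings of vectorial superalgebras. The main theorem of [KL] is the special case $\mathfrak g=G(3),F(4)$ of Theorem 1, and §6 gives a short proof of it by hand. The strange and Cartan series are not treated.

**Method.** We view the dual of $P_k$ as a highest weight module and use odd reflections [Se] to embed $P_k$ in a contact algebra. There it is determined by one finite-dimensional module. This is an algebraic counterpart of the twistor correspondences used in [KST1, EKT], whose wider use is suggested in [KL, §8].

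## 2. Reduction to a contact algebra

We use standard facts on roots and bases; see [CW, Chapter 1]. Root spaces are lines $\mathbb CX_\alpha$. Define $h_\alpha\in\mathfrak h$ by $\lambda(h_\alpha)=(\lambda,\alpha)$, so that $[X_\alpha,X_{-\alpha}]$ is a nonzero multiple of $h_\alpha$. For a base $\Pi$, let $\theta$ be its highest root, $\mathfrak b^-=\mathfrak h\oplus\mathfrak n^-$ the negative Borel subalgebra, and $L_\Pi(\lambda)$ the simple module of highest weight $\lambda$.

A base is *compatible* with the grading if its roots have degree $\ge0$. They then have degree $0$ or $1$, because $\mathfrak g_{-1}$ generates $\mathfrak m$.

We use the following universal property of the prolongation. Let $\mathcal A\supset\mathfrak g$ be a graded Lie superalgebra with $\mathcal A_{\le k}=\mathfrak g_{\le k}$, in which no nonzero element of degree $\ge0$ centralizes $\mathfrak m$. Then the identity of $\mathfrak m$ extends uniquely to a graded homomorphism $\mathcal A\to P_k$. This homomorphism is injective and is the identity on $\mathfrak g$.

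### 2.1. Cocyclic extensions

Let $\mathcal A\supset\mathfrak g$ be a Lie superalgebra that is a direct sum of finite-dimensional $\mathfrak h$-weight spaces. Let $\mathcal A^\vee$ be its restricted dual. Call $\mathcal A$ *$\Pi$-cocyclic* if $\mathcal A^\vee$ is generated, as a $\mathfrak g$-module, by a $\Pi$-highest weight vector $v$. Since $\mathfrak g^*$ is a quotient of $\mathcal A^\vee$, the weight of $v$ is $\theta$.

This condition is equivalent to:

$(*)$ every nonzero $\mathfrak b^-$-submodule of $\mathcal A$ contains $X_{-\theta}$.

Indeed, suppose $\mathcal A^\vee=\mathcal U(\mathfrak n^-)v$. A $\mathfrak b^-$-submodule not containing $X_{-\theta}$ is annihilated by $v$, hence by all of $\mathcal A^\vee$. Conversely, assume $(*)$ and choose $v$ of weight $\theta$ with $v(X_{-\theta})\ne0$. The annihilator of $\mathcal U(\mathfrak n^-)v$ is then zero.

The module $\mathfrak g^*$ is simple, except that $\mathfrak{pgl}(n|n)^*=\mathfrak{sl}(n|n)$ has its centre as its only nonzero proper submodule. Hence $\mathfrak g$ itself is cocyclic for every base.

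**Lemma 3.** *Let $\Pi$ be compatible with the grading.*

(a) *If $\mathcal A$ is $\Pi$-cocyclic, the centralizer of $\mathfrak m$ in $\mathcal A$ lies in degree $-\mu$. If also $\mathcal A_{\le k}=\mathfrak g_{\le k}$, then $\mathcal A$ embeds in $P_k$.*

(b) *$P_k$ is $\Pi$-cocyclic.*

*Proof.* Each homogeneous component of the centralizer is a $\mathfrak b^-$-submodule. So (a) follows from $(*)$ and the universal property. By transitivity, a nonzero $\mathfrak b^-$-submodule of $P_k$ meets $\mathfrak m\subset\mathfrak g$. It therefore contains $X_{-\theta}$, which proves (b). ∎

### 2.2. Odd reflections

Let $w$ be a $\Pi$-highest generator of a module, of weight $\lambda$. If $\alpha\in\Pi$ and $(\lambda,\alpha)=0$, then $X_{-\alpha}w$ is killed by $\mathfrak n^+$.

Let $\beta\in\Pi$ be isotropic. The odd reflection $r_\beta\Pi$ is the base obtained by replacing $\beta$ with $-\beta$ in the set of positive roots. We recall the standard rules.

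- If $(\lambda,\beta)\ne0$, then $X_{-\beta}w$ is an $r_\beta\Pi$-highest generator. In particular, $L_\Pi(\lambda)=L_{r_\beta\Pi}(\lambda-\beta)$ up to parity.
- If $X_{-\beta}w=0$, then $w$ is an $r_\beta\Pi$-highest generator.

Fix the grading and $k$. Let $\Pi$ be any base, not necessarily compatible, with highest root $\theta$. Call $\alpha\in\Pi$ *harmless* if either $(\theta,\alpha)\ne0$, or $L_\Pi(\theta-\alpha)$ has a weight of degree $\ge-k$. A weight of positive degree always suffices, and degree zero suffices when $k\ge0$.

**Lemma 4.** *Suppose $P_k$ is $\Pi$-cocyclic with generator $v$. If $\alpha\in\Pi$ is harmless and $(\theta,\alpha)=0$, then $X_{-\alpha}v=0$.*

*Proof.* The vector $w=X_{-\alpha}v$ is killed by $\mathfrak n^+$. Its image in $\mathfrak g^*$ therefore generates a proper submodule. Since $\theta-\alpha\ne0$, that image is zero. So $w$ lies in $(P_k/\mathfrak g)^\vee$, all of whose weights have degree $<-k$. If $w\ne0$, then $L_\Pi(\theta-\alpha)$ is a subquotient of this module, contradicting harmlessness. ∎

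### 2.3. The comparison

Fix in addition a contact grading of $\mathfrak g$, defined by an element of $\mathfrak h$. To distinguish it from the given grading, we call its degrees *levels* and write its components as $\mathfrak g(j)$. Put
$$U=\mathfrak g(-1),\qquad \mathbb Cf=\mathfrak g(-2),\qquad\mathfrak u=U\oplus\mathbb Cf,\qquad\mathfrak l=\mathfrak g(0),\qquad\mathcal K=\operatorname{pr}(\mathfrak u).$$
Define the $\mathfrak l$-module
$$H=(\mathcal K/\mathfrak g)^{\mathfrak u}.$$
For a subalgebra $\mathcal A$ with $\mathfrak g\subset\mathcal A\subset\mathcal K$, put $H_{\mathcal A}=(\mathcal A/\mathfrak g)^{\mathfrak u}$. This is an $\mathfrak l$-submodule of $H$. Since $\mathfrak u$ lowers the level, it vanishes only if $\mathcal A=\mathfrak g$.

Let $H^{>k}$ be **the largest $\mathfrak l$-submodule of $H$ all of whose weights have degree $>k$**.

**Proposition 5.** *Suppose a chain of odd reflections leads from a base compatible with the given grading to a base $\Pi_c$ compatible with the contact grading. Suppose that each reflecting root is harmless in its base, and that each root of level $0$ in $\Pi_c$ is harmless. Then $P_k$ embeds in $\mathcal K$, identically on $\mathfrak g$, and $H_{P_k}\subset H^{>k}$. In particular, $H^{>k}=0$ implies $P_k=\mathfrak g$.*

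*Proof.* By Lemmas 3(b) and 4 and the reflection rules, $P_k$ is cocyclic for each base of the chain. Let $v$ be the generator for $\Pi_c$.

Roots of level $0$ are orthogonal to the highest root of $\Pi_c$, since $\mathfrak g(2)$ is a one-dimensional $\mathfrak l$-module. By Lemma 4, $\mathfrak n^-\cap\mathfrak l$ kills $v$. Hence $P_k^\vee=\mathcal U(\mathfrak u)v$.

It follows that the part of $P_k$ of negative level has dimension at most $1+\dim U$, so it equals $\mathfrak u$. Lemma 3(a), applied to the contact grading, gives the embedding. Finally, all weights of $P_k/\mathfrak g$ have degree $>k$. ∎

**Proposition 6.** *Suppose one base is compatible with both gradings, and $(\mu,k)\ne(1,-1)$. Then $P_k$ is the largest subalgebra $\mathcal A$ with $\mathfrak g\subset\mathcal A\subset\mathcal K$ and $H_{\mathcal A}\subset H^{>k}$.*

*Proof.* Every simple root is harmless, because $\deg(\theta-\alpha)\ge\mu-1\ge-k$. By Proposition 5, $P_k$ is such a subalgebra.

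Let $\mathcal A$ be another. Any nonzero weight vector of $\mathcal A/\mathfrak g$ is carried to a nonzero vector of $H_{\mathcal A}$ by a product of root vectors of $\mathfrak u$. These root vectors have degree $\le0$, so the original vector has degree $>k$. Thus $\mathcal A_{\le k}=\mathfrak g_{\le k}$.

Also, $\mathcal A$ inherits $(*)$ from $\mathcal K$. By Lemma 3(a), it embeds in $P_k$. The composite $\mathcal A\to P_k\to\mathcal K$ fixes $\mathfrak g$, so it preserves levels. By uniqueness in the universal property, it is the inclusion. ∎

So, in this situation, $P_k$ depends only on the submodule $H^{>k}$. We write
$$P_k=\mathcal K[H^{>k}].\tag{1}$$
We have $\mathcal K[0]=\mathfrak g$ and $\mathcal K[H]=\mathcal K$. For any other submodule $S$ that occurs, it is enough to identify $\mathcal K[S]$ for one convenient grading.

## 3. The module $H$

In this section $\theta$ is the root of level $2$, and $f=X_{-\theta}$. For $\mathfrak{pgl}(m|n)$ we use the contact grading defined by $\operatorname{diag}(1,0,\dots,0,-1)$. In all other cases the contact grading is defined by the coroot of an even root $\theta$.

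In both situations $\operatorname{ad}f:\mathfrak g(1)\to U$ is bijective, by matrix multiplication or by $\mathfrak{sl}_2$-theory. By Lemma 3(a), the bracket $U\times U\to\mathbb Cf$ is nondegenerate.

By the construction of the prolongation, the component $H(j)$ of level $j\ge0$ is the space of derivations $c:\mathfrak u\to\mathfrak g$ of level $j$, modulo inner ones. There are no components of negative level.

Let $\mathfrak s$ be the algebra of level $0$ derivations of $\mathfrak u$ that kill $f$. Identify it with the quadratic polynomials $S^2U^*\otimes f$, by sending $A$ to the supersymmetric form $[Au,u']$. All symmetric powers are taken in the super sense. Put $\mathfrak l^\natural=\mathfrak l\cap\mathfrak s$.

**Lemma 7.**

(a) *$H(0)=\mathfrak s/\mathfrak l^\natural$.*

(b) *$H(1)$ is the space of cubics in $S^3U^*\otimes f$ all of whose first derivatives lie in $\mathfrak l^\natural$.*

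(c) *The map $c\mapsto c(f)$ identifies $H(2)$ with an ideal of $\mathfrak l/\mathbb Ch_\theta$, shifting weights by $-\theta$. If $c$ has weight $\theta$, then $c(f)\in\langle h_\beta,h_\theta\rangle$ for every root $\beta$ of level $1$.*

(d) *$H(j)=0$ for $j\ge4$. If $\dim U\ge3$, then $H(3)=0$.*

(e) *If $\mathfrak g\ne\mathfrak{osp}(1|2),\mathfrak{pgl}(2|1),\mathfrak{pgl}(2|2)$, then $H=H(0)\oplus H(1)$.*

*Proof.* (a) The algebras $\mathcal K(0)$ and $\mathfrak l$ are obtained from $\mathfrak s$ and $\mathfrak l^\natural$ by adding the contact grading element.

(b) Since $\operatorname{ad}f:\mathfrak g(1)\to U$ is bijective, each class has a unique representative with $c(f)=0$. Such a map is a derivation exactly when $c(U)\subset\mathfrak l^\natural$ and $[c(u),u']$ is supersymmetric. The corresponding cubic is $[[c(u),u'],u'']$.

For the remaining parts, note that a derivation of level $\ge2$ with $c(f)=0$ is zero. Indeed, it satisfies $[c(U),f]=0$, and $\operatorname{ad}f$ is injective in positive levels.

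(c) The values $c(f)$ form an ideal of $\mathfrak l$, since $\mathfrak l$ preserves $\mathbb Cf$. The inner derivations give $\mathbb Ch_\theta$. Together with the preceding remark, this proves the first assertion. For the second, apply $c$ to $[X_{-\beta},X_{\beta-\theta}]$, which is a nonzero multiple of $f$.

(d) For $j\ge4$ we have $c(U)=0$. A weight derivation of level $3$ is nonzero on at most one root vector of $U$. If $\dim U\ge3$, it therefore kills both $X_{-\beta}$ and $X_{\beta-\theta}$ for some $\beta$. So $c(f)=0$, and $c=0$.

(e) Here $\dim U\ge3$, so only $H(2)$ remains. The roots $\beta$ of level $1$ span $\mathfrak h^*$, since $\mathfrak h$ acts faithfully on $U$. Hence the $h_\beta$ span $\mathfrak h\cap[\mathfrak g,\mathfrak g]$. This space has dimension at least $3$, except for $\mathfrak{osp}(3|2)$ and $\mathfrak{osp}(1|4)$, where $\theta/2$ is a root. In either case,
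$$\bigcap_\beta\langle h_\beta,h_\theta\rangle=\mathbb Ch_\theta .$$
So the ideal in (c) has no zero weight.

If it contained a root vector $X_\gamma$, then $h_\gamma\in\mathbb Ch_\theta$. When the form on $\mathfrak h^*$ is nondegenerate, this is impossible for a root of level $0$. It is also impossible in $\mathfrak{pgl}(n|n)$ with $n\ge3$, since a nonzero diagonal matrix with at most four nonzero entries is not scalar. ∎

## 4. The linear series

Every base of $\mathfrak{pgl}(m|n)$ is compatible with the contact grading with $\theta=e_1-e_N$. We have $U=U'\oplus U''$, where $U'=\langle E_{i1}\rangle$ and $U''=\langle E_{Ni}\rangle$ for $1<i<N$. Both summands are isotropic and $\mathfrak l$-stable. Comparing dimensions shows that $\mathfrak l^\natural$ consists of all quadrics of bidegree $(1,1)$.

A nonzero cubic has a derivative with a nonzero component of bidegree $(2,0)$ or $(0,2)$. Hence, for all $N\ge3$,
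$$H(1)=0,\qquad H(0)=S'\oplus S'',\qquad S'=S^2U'^*\otimes f,\quad S''=S^2U''^*\otimes f.\tag{2}$$

Let $N\ge4$. The modules $S'$ and $S''$ are simple, since $\mathfrak l$ acts on each of $U'$ and $U''$ as the full general linear superalgebra. They are not isomorphic, since $E_{11}$ acts on them by $1$ and $-1$.

The weights of $S'$ are $(e_1-e_i)+(e_1-e_j)-\theta$ for $1<i\le j<N$, where $i=j$ is allowed only if $e_1-e_i$ is even. Put $s_i=\deg\alpha_i$, so that $\mu=\sum s_i$, and let $p_i\in\{0,1\}$ be the parity of $\alpha_i$. The least degrees in $S'$ and $S''$ are
$$d'=2s_1+p_1s_2-\mu,\qquad d''=2s_r+p_rs_{r-1}-\mu.\tag{3}$$

Now let $\mathfrak g\ne\mathfrak{pgl}(2|2)$, so that $H=S'\oplus S''$. For $\Sigma=\{1\}$ we have $H^{>0}=S'$ and $\mathfrak g_0=\mathfrak{gl}(\mathfrak m)$. By (1), $\mathcal K[S']\cong\mathfrak{vect}(p|q)$. The same argument applies to $S''$ with the diagram reversed.

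From (3) we read off the following.

- Always $d'\le1$. Equality holds exactly for $\Sigma=\{1\}$, and for $\Sigma=\{1,2\}$ with $p_1=1$.
- For $\mu\ge2$, we have $d'\ge0$ exactly for $\Sigma=\{1,i\}$, and for $\Sigma=\{1,2,i\}$ with $p_1=1$.

Outside case (0), both $d'$ and $d''$ can exceed $k$ only if $r=3$ and $p_1=p_3=1$. This forces $\mathfrak g=\mathfrak{pgl}(2|2)$. Formula (1) now proves Theorem 1 for the linear series.

## 5. The orthosymplectic series

In this section $\mathfrak g\ne\mathfrak{osp}(1|2)$. By our conventions, also $\mathfrak g\ne\mathfrak{osp}(2|2),\mathfrak{osp}(4|2)$. Normalize $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$.

The ordering in §1.3 gives a compatible base $\Pi$. It consists of the roots $e_i-e_{i+1}$ and one further root:

- $e_r$, if $m$ is odd;
- $2e_r$, if $m$ is even and $e_r$ is a $\delta$;
- $e_{r-1}+e_r$, otherwise.

Hence $x_i\in\frac12\mathbb Z_{\ge0}$ and $x_i-x_{i+1}\in\{0,1\}$.

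### 5.1. The word begins with $\delta$

The base is compatible with the contact grading of $\theta=2\delta_1$. Here $\mathcal K=\mathfrak k(2n-1|m)$ and $\mathfrak l^\natural=\mathfrak s$. By Lemma 7,
$$H=H(1)=S^3U^*\otimes f.$$
The coordinates $w_\lambda$ on $U$ are indexed by $\lambda=\pm e_2,\dots,\pm e_r$, together with $\lambda=0$ if $m$ is odd. The $w_{\pm\delta_j}$ are even and the others are odd. A monomial $w_\lambda w_{\lambda'}w_{\lambda''}\otimes f$ has weight $\delta_1+\lambda+\lambda'+\lambda''$.

*The module $H$ is simple unless $\mathfrak g=\mathfrak{osp}(6|2)$.* For $n=1$ it is the $\mathfrak{so}(m)$-module $\Lambda^3\mathbb C^m$, and the assertion is classical.

For $n\ge2$, let $p,q$ be a conjugate pair of even coordinates. Then $\mathfrak s$ contains $p\partial_q$. For each remaining coordinate $w$, it also contains a field $p\partial_w+\ell_w\partial_q$, with $\ell_w$ linear in the remaining coordinates. These operators raise $\deg_p-\deg_q$, and their common kernel on cubics is $\mathbb Cp^3$. So every nonzero submodule contains $p^3$, and likewise $q^3$. These two vectors pair nontrivially under the nondegenerate invariant form on $S^3U^*$. Hence a nonzero submodule has zero orthogonal complement, and equals $H$.

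When $H$ is simple, let $d$ be its least degree. By (1), $P_k=\mathcal K$ if $d>k$, and $P_k=\mathfrak g$ otherwise.

For $\mathfrak{osp}(3|2)$, the module $H$ is a line of weight $\delta_1$. So $d=x_1\ge1$, as required by Theorem 2. In the other cases,
$$d=\begin{cases}
(x_1-x_2)-2x_2&\text{for a word }\delta\delta\cdots,\\
(x_1-x_2)-2x_3&\text{for a word }\delta\varepsilon\delta\cdots,\\
(x_1-x_2)-x_3-x_4&\text{for a word }\delta\varepsilon\varepsilon\cdots,
\end{cases}$$
where $x_4=0$ for $\mathfrak{osp}(5|2)$.

Since $x_1-x_2\le1$, the inequality $d\ge0$ requires, respectively,
$$x_2\in\{0,\tfrac12\},\qquad x_3\in\{0,\tfrac12\},\qquad (x_3,x_4)\in\{(0,0),(\tfrac12,\tfrac12),(1,0)\}.$$
Filling in the earlier coordinates by steps of $0$ or $1$ gives exactly the table in (B). Its first two rows have $d=1$, and the others have $d=0$.

For $\mathfrak{osp}(6|2)$, the module $H=\Lambda^3\mathbb C^6$ is a sum of two nonisomorphic simple modules $\Lambda_1$ and $\Lambda_2$. Their lowest weights are $\delta_1-\varepsilon_1-\varepsilon_2\mp\varepsilon_3$, of degrees $d_1\le d_2$. So $H^{>k}$ is $H$, $\Lambda_2$ or $0$, according as $k<d_1$, $d_1\le k<d_2$ or $d_2\le k$.

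The algebra $\mathcal K[\Lambda_2]$ is the largest subalgebra of $\mathfrak k(1|6)$ that contains the whole nonpositive part and has level one component $\mathbb C^6\oplus\Lambda_2$. This partial prolongation is Shchepochkina's definition of $\mathfrak{kas}=E(1|6)$ [Sh].

### 5.2. The word begins with $\varepsilon\varepsilon$

The base is compatible with the contact grading of $\theta=\varepsilon_1+\varepsilon_2$. Here $U=\mathbb C^2\otimes W$, where $W$ is an orthosymplectic space of dimension $(m-4|2n)\ne(0|2)$. Also $\mathfrak l^\natural=\mathfrak{sl}_2\oplus\mathfrak{osp}(W)$. Both the algebra $\mathfrak{osp}(W)$ and its module $W$ are simple.

Write a point of $U$ as a pair $a,b\in W$. As a space of quadrics, $\mathfrak l^\natural$ is spanned by $(a,a)$, $(a,b)$, $(b,b)$ and the forms $(Aa,b)$ with $A\in\mathfrak{osp}(W)$. Thus
$$H(0)=\mathfrak{sl}_2\otimes T,\qquad T=S^2W/\mathbb CQ\ne0,$$
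where $Q$ is the invariant quadric.

We claim that $H(1)=0$. Otherwise, by $\mathfrak{sl}_2$-theory, $H(1)$ contains a nonzero cubic of bidegree $(2,1)$. Its $b$-derivatives are multiples of $(a,a)$, so it has the form $(a,a)(w,b)$. The vectors $w$ that occur form a nonzero submodule of $W$, so all of them occur. The $a$-derivatives then span all forms of bidegree $(1,1)$. This contradicts $T\ne0$.

Hence the nonzero submodules of $H$ are the modules $\mathfrak{sl}_2\otimes S$, with $S$ a nonzero submodule of $T$. The least degree of such a module is
$$x_2-x_1+\min\deg S.\tag{4}$$

The algebra $\mathfrak{osp}(W)$ acts nontrivially on $S$. Otherwise, being perfect, it would act trivially on the preimage of $S$ in $S^2W$, whose invariants are only $\mathbb CQ$. So $S$ has a nonzero weight. Every nonzero weight space of $T$ is spanned by one monomial in the weight vectors $w_\lambda$ of $W$.

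**The case $\mathfrak g\ne\mathfrak{osp}(6|2)$.** We show that the weights of $S$, counted with multiplicity, sum to zero. For $m\ne6$ this holds because the even part of $\mathfrak{osp}(W)$ is semisimple.

For $m=6$ and $n\ge2$, put $w_\pm=w_{\pm\varepsilon_3}$. Root vectors connect the monomials
$$w_\pm^2\ \longleftrightarrow\ w_\pm w_{\delta_1}\ \longleftrightarrow\ w_{\delta_2}w_{\delta_1}$$
in both directions. Every monomial of nonzero weight is conjugate to one of these under the Weyl group of $\mathfrak{sp}(2n)$. So $S$ contains them all, and its weights again sum to zero.

Suppose (4) is nonnegative. Then all weights of $S$ have degree $\ge0$, hence degree $0$, and $x_1=x_2$. Since $\mathfrak{osp}(W)$ acts faithfully on $S$, the component of $Z$ in $\mathfrak{osp}(W)$ vanishes. So the grading is the contact grading, for which $H$ lies in degree $0$. Outside case (0) we therefore have $H^{>k}=0$ and $P_k=\mathfrak g$.

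**The case $\mathfrak g=\mathfrak{osp}(6|2)$.** Let $\xi,\eta$ be the odd weight vectors of $W$, with $Q=w_+w_-+\xi\eta$. The odd part of $\mathfrak{osp}(W)$ is spanned by $D=\eta\partial_{w_+}-w_-\partial_\xi$ and its conjugates under $Sp(2)$ and $w_+\leftrightarrow w_-$. We have
$$D(w_+^2)=2w_+\eta,\qquad D(w_+\xi)=-Q,\qquad D(w_-\xi)=-w_-^2,\qquad D(w_+w_-)=w_-\eta,$$
and $D$ kills $w_\pm\eta$ and $w_-^2$.

So $T_\pm=\langle w_\pm^2,w_\pm\xi,w_\pm\eta\rangle$ are simple submodules of $T$, and $w_+w_-$ generates $T$. Hence every nonzero submodule other than $T_+$ contains $T_-$.

For $T_+$, the number (4) equals $d_3$. For $T_-$, it is at most $z_2-z_1-z_3-y$, which is negative unless the grading is contact. Outside case (0), $H^{>k}$ is therefore $\mathfrak{sl}_2\otimes T_+$ if $d_3>k$, and $0$ otherwise.

To identify $\mathcal K[\mathfrak{sl}_2\otimes T_+]$, take $y=0$, $z_1=z_2=z_3=1$ and $k=0$. Then
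$$\mathfrak g_0=\mathfrak{gl}_3\oplus\mathfrak{sl}_2,\qquad\mathfrak g_{-1}=\mathbb C^3\otimes\mathbb C^2\ \text{(odd)},\qquad\mathfrak g_{-2}=\Lambda^2\mathbb C^3.$$
By [CK, §4.4], $E(3|6)$ is a transitive graded superalgebra with this nonpositive part. As a graded space it is
$$\mathbb C[t_1,t_2,t_3]\otimes(\mathfrak m\oplus\mathfrak{sl}_2),\qquad\deg t_i=2.$$
Thus $E(3|6)\subset P_0$.

For the converse, let $C$ be the centralizer of $\mathfrak g_{-2}$ in $P_0$. Then $C_{\le0}=\mathfrak m\oplus\mathfrak{sl}_2$. Let $X\in C_1$, and let $u,u'$ lie in two different summands of $\mathfrak g_{-1}=\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C^2$. The element $[[X,u],u']=\pm[[X,u'],u]$ lies in both summands, so it is zero. Hence $[X,u]=0$, and $X=0$. By transitivity, $C=\mathfrak m\oplus\mathfrak{sl}_2$.

Choose a graded projection $\pi:P_0\to C$, and let $\partial_1,\partial_2,\partial_3$ be the commuting operators given by a basis of $\mathfrak g_{-2}$. The map $X\mapsto\sum_I t^I\otimes\pi(\partial^IX)$ is a graded injection of $P_0$ into $\mathbb C[t_1,t_2,t_3]\otimes C$. Comparing dimensions gives $P_0=E(3|6)$.

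### 5.3. The word begins with $\varepsilon\delta$

Put $y=x_2$. By the convention on ties, $x_1=y+1$, so $\mu=2y+1$. Assume $(\mu,k)\ne(1,-1)$.

The root $\varepsilon_1-\delta_1$ is harmless, since it is not orthogonal to the highest root $\varepsilon_1+\delta_1$. Reflecting in it gives the base $\Pi_c$ of the ordering $\delta_1,\varepsilon_1,e_3,\dots$. This base is compatible with the contact grading of §5.1.

Let $\alpha\in\Pi_c$ have level $0$. Then either $\alpha\in\Pi$, or $\alpha=\varepsilon_1-e_3$, or $r=2$ and $\alpha=\varepsilon_1$. In every case
$$(2\delta_1-\alpha,\ \delta_1-\varepsilon_1)\in\{-2,-1\}.$$
So $L_{\Pi_c}(2\delta_1-\alpha)$ has the weight $\varepsilon_1+\delta_1-\alpha$. Its degree is at least $2y$ if $\alpha\in\Pi$, and at least $y$ otherwise. This degree is nonnegative, and it is positive when $\mu>1$. Hence $\alpha$ is harmless, and Proposition 5 applies.

Suppose $r\ge3$. The monomial $w_{-\varepsilon_1}w_{e_3}w_{-e_3}$ shows that $H$ has the weight $\delta_1-\varepsilon_1$, of degree $-1$. For $\mathfrak{osp}(6|2)$ this weight occurs in both summands, since they are exchanged by $\varepsilon_3\mapsto-\varepsilon_3$. So $H^{>k}=0$ and $P_k=\mathfrak g$.

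Suppose $r=2$, so that $\mathfrak g=\mathfrak{osp}(3|2)$ and $y\in\{0,1\}$. If $P_k\ne\mathfrak g$, then $P_k/\mathfrak g$ contains the line $H$, of weight $\delta_1$. This line is killed by $X_{\varepsilon_1-\delta_1}$, and $(\delta_1,\delta_1-\varepsilon_1)\ne0$. So $X_{\delta_1-\varepsilon_1}H$ is nonzero, and it has degree $y-1$. Hence $y-1>k$, which forces $y=1$ and $k=-1$.

In that case, write $\mathcal K=\mathfrak k(1|3)=\mathbb C[t,w_+,w_0,w_-]\otimes f$. The variables have degrees $2,3,1,-1$, and $f$ has degree $-2$. The part of negative degree is spanned by the generating functions $1,w_0,w_-,w_0w_-,tw_-$. It therefore equals the five-dimensional algebra $\mathfrak m$. Reflecting back shows that $\mathcal K$ is $\Pi$-cocyclic. By Lemma 3(a), $\mathcal K$ embeds in $P_{-1}$, so $P_{-1}\cong\mathcal K$.

### 5.4. Conclusion

This proves Theorem 2(2) and Theorem 1 for $\mathfrak{osp}(m|2n)\ne\mathfrak{osp}(6|2)$.

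For (C), it remains to check that each inequality holds only for the words for which we used it. If the word begins with $\varepsilon$, then $d_1\le d_2\le-1$. If it does not begin with $\varepsilon\varepsilon$, then $d_3\le-1$ unless $y=z_1=z_2=z_3$. That last grading has depth one and $d_3=0$, so $k<d_3$ falls under case (0). This proves Theorem 1 for $\mathfrak{osp}(6|2)$.

## 6. The exceptional algebras

Throughout this section we exclude case (0).

### 6.1. $D(2,1;a)$

Put $\sigma_i=(\delta_i,\delta_i)$, so that $\sigma_i\ne0$ and $\sum\sigma_i=0$. Use the contact grading of $2\delta_1$, with base $\Pi_c=\{\delta_1-\delta_2-\delta_3,\,2\delta_2,\,2\delta_3\}$.

Here $\mathcal K=\mathfrak k(1|4)$ and $\mathfrak l^\natural=\mathfrak s=\mathfrak{so}(4)$. So $H=\Lambda^3\mathbb C^4$ is simple, with weights $\delta_1\pm\delta_2\pm\delta_3$. Its least degree is $d=y_1-y_2-y_3$. If $d\ge0$, then $\Pi_c$ is compatible with the grading, and (1) gives the result.

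If $d<0$, the base consisting of the three roots $\delta_i+\delta_j-\delta_l$ has positive degrees. So $y_1=y_2=y_3=1$ and $d=-1$. The highest root is $\delta_1+\delta_2+\delta_3$, and its product with $\beta=\delta_2+\delta_3-\delta_1$ is $-2\sigma_1\ne0$. Reflection in $\beta$ leads to $\Pi_c$.

Since $(2\delta_1-2\delta_2,\beta)=2\sigma_3\ne0$, the module $L_{\Pi_c}(2\delta_1-2\delta_2)$ has the weight $2\delta_1-2\delta_2+\beta$, of degree $1$. So $2\delta_2$ is harmless, and likewise $2\delta_3$. Proposition 5 gives $P_k=\mathfrak g$.

### 6.2. The module $H$ for $G(3)$ and $F(4)$

Use the contact grading defined by the $\mathfrak{sl}_2$-factor of the even part. Then $U$ is purely odd, and $\mathfrak l^\natural\subset\mathfrak s$ is $G_2\subset\mathfrak{so}(7)$ or $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$. In both cases $H(0)$ is the simple seven-dimensional module, with weights $0,\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$.

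We claim that $H(1)=0$. Let $F\in\Lambda^3\mathbb C^8$ have all contractions $\iota_uF$ in $\mathfrak{spin}(7)$. By triality, $\mathfrak{spin}(7)$ annihilates a non-null half-spinor $\psi\in\mathbb S^+$, and $\mathbb C^8\cdot\psi=\mathbb S^-$. In the Clifford algebra, for an orthonormal basis $u_i$,
$$3F=\sum_iu_i\,\iota_{u_i}F,\qquad uF+Fu=2\iota_uF.$$
The first identity gives $F\psi=0$, and the second then gives $F\,\mathbb S^-=0$. Since $\Lambda^3\mathbb C^8$ is a simple $\mathfrak{so}(8)$-module acting nontrivially on $\mathbb S^-$, we get $F=0$. The case of $G_2$ follows from the inclusion $G_2\subset\mathfrak{spin}(7)$ with $\mathbb C^8=\mathbb C^7\oplus\mathbb C$.

Thus $H=H(0)$. It has a weight of negative degree unless the given grading is this contact grading. So $H^{>k}=0$, and it remains only to check harmlessness in Proposition 5.

We label the bases as in [KL, §§3–4]. Up to the Weyl group these are all the bases, and base I is compatible with our contact grading. Put $y=\deg\delta$ and $z_i=\deg\varepsilon_i$.

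### 6.3. $G(3)$

Here $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$, $(\varepsilon_i,\varepsilon_j)=1-3\delta_{ij}$ and $(\delta,\delta)=2$. Base I is $\{\beta_1,\varepsilon_1,\varepsilon_2-\varepsilon_1\}$. Bases II, III and IV arise by successive reflections in
$$\beta_1=\delta+\varepsilon_3,\qquad\beta_2=\delta-\varepsilon_2,\qquad\beta_3=\delta-\varepsilon_1.$$
In all cases $y\ge0$ and $0\le z_1\le z_2$, and $y+z_2>0$.

The highest roots of I–IV are $2\delta$, $\delta-\varepsilon_3$, $\varepsilon_2-\varepsilon_3$ and $\varepsilon_2-\varepsilon_3$. On the way back to I, the only reflecting root orthogonal to the highest root is $-\beta_3$. It is harmless, since $\theta+\beta_3=\delta+2\varepsilon_2$ has positive degree.

For the two roots of level $0$ in base I, reflection in $\beta_1$ gives
$$L_{\rm I}(2\delta-\varepsilon_1)=L_{\rm II}(\delta+\varepsilon_2),\qquad L_{\rm I}(2\delta+\varepsilon_1-\varepsilon_2)=L_{\rm II}(\delta+2\varepsilon_1).$$
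The relevant products with $\beta_1$ are $3$ and $4$.

The weight $\delta+\varepsilon_2$ has positive degree. So does $\delta+2\varepsilon_1$, unless $y=z_1=0$. That is the contact grading of $\varepsilon_2-\varepsilon_3$, where $k\ge0$ and degree zero suffices. Hence $P_k=\mathfrak g$.

### 6.4. $F(4)$

Here $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$ and $(\delta,\delta)=-3$. Write $[a,b,c,d]=\frac12(a\delta+b\varepsilon_1+c\varepsilon_2+d\varepsilon_3)$. Base I is $\{\beta_1,\varepsilon_3,\varepsilon_2-\varepsilon_3,\varepsilon_1-\varepsilon_2\}$. The reflections I→II, II→III, III→IV, IV→V and IV→VI are in
$$\beta_1=[1,-1,-1,-1],\quad\beta_2=[1,-1,-1,1],\quad\beta_3=[1,-1,1,-1],$$
$$\beta_4=[1,-1,1,1],\quad\beta_5=[1,1,-1,-1].$$
In all cases $y\ge0$ and $z_1\ge z_2\ge z_3\ge0$, and $y+z_1>0$.

The highest root is $\delta$ for I, $[1,1,1,1]$ for II, and $\varepsilon_1+\varepsilon_2$ for III–VI. On the way back to I, the reflecting roots orthogonal to the highest root are $-\beta_3$, $-\beta_4$ and $-\beta_5$. They are harmless, since the weights $\varepsilon_1+\varepsilon_2+\beta_j$ are
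$$[1,1,3,-1],\qquad[1,1,3,1],\qquad[1,3,1,-1],$$
each of degree at least $(y+z_1)/2>0$.

For the three roots $\alpha$ of level $0$ in base I, we follow the highest weight of $L_{\rm I}(\delta-\alpha)$. At each displayed step the product with the reflecting root is nonzero:
$$\begin{aligned}
\delta-\varepsilon_3&\xrightarrow{\beta_1}[1,1,1,-1],\\
\delta-\varepsilon_2+\varepsilon_3&\xrightarrow{\beta_1}[1,1,-1,3],\\
\delta-\varepsilon_1+\varepsilon_2&\xrightarrow{\beta_1}[1,-1,3,1]\xrightarrow{\beta_2}2\varepsilon_2\xrightarrow{\beta_3}[-1,1,3,1].
\end{aligned}$$
So the three modules have weights of degrees
$$\tfrac12(y+z_1+z_2-z_3),\qquad\tfrac12(y+z_1-z_2+3z_3),\qquad\tfrac12\big(|y-z_1|+3z_2+z_3\big).$$
All three are nonnegative, and the first is positive. The second vanishes only if $y=z_3=0$ and $z_1=z_2$, which is the contact grading of $\varepsilon_1+\varepsilon_2$. The third vanishes only if $y=z_1$ and $z_2=z_3=0$, which is the grading of depth one. In these two cases $k\ge0$.

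Hence all three roots are harmless, and $P_k=\mathfrak g$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Part (2) was proved in §5.

### 7.1. $\mathfrak{osp}(1|2)$ and $\mathfrak{pgl}(2|1)$

The only parabolic grading of $\mathfrak{osp}(1|2)$ is contact, with $\mathfrak g_0=\mathfrak{co}(1)$. For $\mathfrak{pgl}(2|1)$ we have $\mathfrak g_0=\mathfrak{gl}(\mathfrak m)$ in depth one, and $\mathfrak g_0=\mathfrak{co}(2)$ for the contact grading with even $f$. In these cases $\mathfrak g_0$ consists of all degree $0$ derivations of $\mathfrak m$, so $P_0=P_{-1}$.

Whenever $f$ is odd, applying a derivation $c$ to $[f,f]=0$ gives
$$[c(f),f]=0.\tag{5}$$
For $\mathfrak{pgl}(2|1)$ with odd $f$, this forces $c(f)=0$ in level $3$, and $c(f)\in\mathfrak l^\natural=\mathbb Ch_\theta$ in level $2$. Together with (2), it gives $H=H(0)$. Hence $P_0=\mathfrak g$.

### 7.2. $\mathfrak{pgl}(2|2)$: the first five rows

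By Lemma 7 and (2), $H=S'\oplus S''\oplus H(2)$ for either parity of $\theta$.

The gradings in the first five rows are all compatible with the contact grading of the odd root $\theta=\varepsilon_1-\delta_2$. Put $\gamma=\varepsilon_2-\delta_1$. By (5), the ideal in Lemma 7(c) lies in $\mathfrak l^\natural/\mathbb Ch_\theta\cong\mathfrak{pgl}(1|1)$. This algebra is spanned by $X_{\pm\gamma}$ and a Cartan element on which $\gamma$ is nonzero.

Use matrices in the order $\varepsilon\varepsilon\delta\delta$. A derivation of weight $\theta-\gamma=\alpha_1+\alpha_3$ has the form
$$E_{21}\mapsto\kappa E_{34},\qquad E_{43}\mapsto\kappa'E_{12},\qquad E_{31},E_{42}\mapsto0.$$
Applying it to $[E_{21},E_{43}]=0$ gives $\kappa=\kappa'=0$. So the ideal does not contain $X_{-\gamma}$, and hence does not contain the Cartan element.

The only possible weight of $H(2)$ is therefore $\theta+\gamma$. It has positive degree for each grading in the first five rows. So, for $k\le0$, the module $H^{>k}$ is the sum of $H(2)$ and those of $S'$, $S''$ whose least degree (3) exceeds $k$.

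The grading $\varepsilon/\varepsilon\delta\delta$ shows that $\mathcal K[S'\oplus H(2)]\cong\mathfrak{vect}(1|2)$.

The grading $\varepsilon\varepsilon/\delta\delta$ shows that $\mathcal K[H(2)]\cong\operatorname{pr}(\mathbb C^{0|4},\mathfrak{co}(4))$. This algebra consists of the vector fields $X$ with $L_X\sigma=\varphi\sigma$ for some function $\varphi$, where $\sigma=\sum_{i=1}^4(d\xi_i)^2$. Differentiating gives $d\varphi\cdot\sigma=0$. Since the $d\xi_i$ commute, $\sigma$ is not a zero divisor, and so $\varphi$ is constant. Hence $\mathcal K[H(2)]\cong\hat{\mathfrak g}$.

The first five rows now follow from (1) and (3).

### 7.3. $\mathfrak{pgl}(2|2)$: the last two rows

Here the word is $\varepsilon\delta\delta\varepsilon$, $s_1=s_3$, and $\mathcal K=\mathfrak k(1|4)$. The modules $S'$ and $S''$ are lines of weights $\pm(\alpha_1-\alpha_3)$, of degree $0$.

We have $\mathfrak l/\mathbb Ch_\theta\cong\mathfrak{gl}_2$, and every $h_\beta$ lies in $\langle h_{\alpha_2},h_\theta\rangle$. So the ideal in Lemma 7(c) is $0$ or $\mathfrak{sl}_2$. Thus $H(2)$ is zero, or is simple with least degree $\deg(\theta-\alpha_2)=s_1+s_3$.

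If $s_1=s_3=0$, then $H^{>0}=0$ and $P_0=\mathfrak g$. If $s_1=s_3=1$, then $P_{-1}=\mathcal K$ and $P_0=\mathcal K[H(2)]$.

It remains to identify $\mathcal A=\mathcal K[H(2)]$. The grading $\Sigma=\{1\}$ for this word shows that
$$\mathcal A\subset\mathcal K[S'\oplus H(2)]=\mathfrak{vect}(1|2).$$
In coordinates $t,\xi_1,\xi_2$, the algebra $\mathfrak g$ consists of the projective vector fields, and $S'$ is represented by $Y=\xi_1\xi_2\partial_t$. So $\mathcal A$ is the largest subalgebra of $\mathfrak{vect}(1|2)$ that contains $\mathfrak g$ but not $Y$.

Recall that the divergence-free fields form $\mathfrak{svect}'(1|2)\oplus\mathbb CY$. The perfect algebra $[\mathfrak g,\mathfrak g]$ is divergence-free. Hence the subalgebra $\mathcal B=\mathfrak{svect}'(1|2)\oplus\mathbb Ct\partial_t$ contains $\mathfrak g$ but not $Y$, and so $\mathcal B\subset\mathcal A$.

Suppose $\mathcal A\ne\mathcal B$. Then $\mathcal A$ contains a field of nonconstant divergence. Differentiating and applying $\mathfrak{gl}(1|2)$, we obtain a weight vector in $\mathcal A$ with divergence $2t$. It differs from $t^2\partial_t$ by an element of $\mathfrak{svect}'(1|2)$, so $t^2\partial_t\in\mathcal A$. But then
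$$[\xi_1\partial_t,[\xi_2\partial_t,t^2\partial_t]]=2Y\in\mathcal A,$$
a contradiction. So $\mathcal A=\mathcal B$. ∎

## References

[AS] A. Altomani, A. Santi, *Classification of maximal transitive prolongations of super-Poincaré algebras*, Adv. Math. 265 (2014); arXiv:1212.1826.

[CK] S.-J. Cheng, V. G. Kac, *Structure of some $\mathbb Z$-graded Lie superalgebras of vector fields*, Transform. Groups 4 (1999), 219–272.

[CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.

[EKT] A. Escofet, B. Kruglikov, D. The, *Geometric realizations of the Lie superalgebra $D(2,1;a)$*, arXiv:2507.03418.

[KL] B. Kruglikov, A. Llabrés, *Realization of Lie superalgebras $G(3)$ and $F(4)$ as symmetries of supergeometries*, arXiv:2212.13041.

[KLS] A. Krutov, D. Leites, I. Shchepochkina, *Non-integrable distributions with simple infinite-dimensional Lie (super)algebras of symmetries*, arXiv:2309.16370.

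[KST1] B. Kruglikov, A. Santi, D. The, *$G(3)$-supergeometry and a supersymmetric extension of the Hilbert–Cartan equation*, Adv. Math. 376 (2021); arXiv:1908.09106.

[KST2] B. Kruglikov, A. Santi, D. The, *Symmetries of supergeometries related to nonholonomic superdistributions*, arXiv:2104.04378.

[LS] D. Leites, I. Shchepochkina, *Maximal graded subalgebras of simple vectorial Lie superalgebras with polynomial coefficients*, arXiv:2610.03340.

[P] E. Poletaeva, *The analogs of Riemann and Penrose tensors on supermanifolds*, arXiv:math/0510165.

[Se] V. Serganova, *Kac–Moody superalgebras and integrability*, in Developments and Trends in Infinite-Dimensional Lie Theory, Progr. Math. 288, Birkhäuser, 2011.

[Sh] I. Shchepochkina, *The five exceptional simple Lie superalgebras of vector fields and their fourteen regradings*, Represent. Theory 3 (1999), 373–415.

[ST] A. Santi, D. The, *Exceptionally simple super-PDE for $F(4)$*, arXiv:2207.04531.

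[T] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.

[Y] K. Yamaguchi, *Differential systems associated with simple graded Lie algebras*, Adv. Stud. Pure Math. 22 (1993), 413–494.
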